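# Exact conditions for global convergence and no regret in higher-order replicator dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study replicator dynamics in which payoffs pass through an integrator and a stable linear filter before the softmax map is applied. Strict passivity of the filter is known to give local convergence in contractive games, but global convergence of passive filters had been established only for symmetric matrix games. We settle the general question by giving necessary and sufficient conditions on the filter for global convergence in all strictly contractive games, and in all strictly contractive matrix games. When a condition fails, we construct a game of the corresponding class with a periodic orbit. It follows that passivity is not sufficient, even for second order filters and matrix games. We also show that the dynamics have no regret exactly when the reciprocal of the payoff-to-score transfer function is a Bernstein function. In that case they earn at least as much as the standard replicator dynamics against every payoff signal. Examples show that global convergence does not imply no regret.

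## I. Introduction

**Motivation:** The replicator dynamics accumulate payoffs into scores and play the softmax of these scores. They have bounded regret in continuous time [1], but they cycle in games as simple as Rock–Paper–Scissors [2]. A common remedy is to add to the score a prediction of the payoff, produced by a linear filter $h$. A designer who does not know the game then needs to know which filters converge, from every initial state, throughout a class of games. The natural class is that of contractive games [3], which includes zero-sum games and concave potential games.

**Literature survey:** Anticipatory and higher-order game dynamics were studied in [4], [5], and passivity methods for them were developed in [6]–[8]. Recent work on anticipatory payoffs includes [9]. The closest results are due to Abdelraouf, Gupta and Shamma. In [10] they prove that a strictly passive $h$ locally stabilizes any isolated interior equilibrium of a contractive game. They also prove global convergence for passive filters in strictly contractive games with a *symmetric* payoff matrix, and leave the extension beyond that case open. In [11] they show that passivity is necessary for local stability across contractive games. Abdelraouf and Shamma [12] prove that every passive filter locally outperforms the standard dynamics in cumulative payoff, and that the first order anticipatory filter does so globally.

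Our tools come from absolute stability theory. Multipliers for monotone nonlinearities go back to O'Shea [13] and Zames and Falb [14], and were extended to gradient maps in [15]. The link between Popov multipliers and the Bregman divergence of mirror descent is given in [16]. Duality has been used to obtain phase limitations [17] and periodic counterexamples [18]. Kharitenko and Scherer [19] use it to prove that the discrete-time multiplier test is exact when the nonlinearity may have any dimension, whereas the test is not exact for scalar nonlinearities [20]. These results do not cover our setting, where the softmax is prescribed and the unknown game is a second monotone map in the loop.

**Main contributions:** We show that one identity involving the transfer function $g(s)=1/s+h(s)$ decides three questions, according to the sign condition attached to it:

1. whether the dynamics converge globally in all strictly contractive games;
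2. whether they do so in all strictly contractive matrix games;
3. whether they have no regret.

The convergence results allow equilibria on the boundary of the simplex. They extend to games that are merely contractive when an interior equilibrium exists.

We then give a strictly passive second order filter that cycles in a strictly contractive matrix game. The symmetry assumption of [10] therefore cannot be removed. We also give a family of filters that always converge, some of which have linear regret.

**Paper structure:** Section II collects notation and standard facts, and Section III formulates the problem. Section IV introduces multipliers and the certificates that exist in their absence. The main results are stated in Section V and are discussed and applied in Section VI. Section VII concludes. The remaining proofs are in the appendix.

## II. Preliminaries

The probability simplex in $\mathbb R^n$ is $\Delta_n$. We write $\Phi(z)=\log\sum_l e^{z_l}$, and $\sigma=\nabla\Phi$ for the softmax map. We have $\Phi(z)\ge\max_l z_l$. Since $\Phi$ is convex and $\sigma$ is 1-Lipschitz,
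$$\langle\sigma(z),z-z'\rangle\ge\Phi(z)-\Phi(z')+\tfrac12\|\sigma(z)-\sigma(z')\|^2. \tag{1}$$

The Fourier transform of a function is $\hat f(\omega)=\int e^{-i\omega t}f(t)\,dt$, and that of a measure is defined likewise. The Fourier coefficients of a $2\pi$-periodic function $U$ are $U_k$. The unit mass at zero is $\delta_0$. The letter $c$ denotes a positive constant that may change between lines.

A stable filter $h$ is *passive* if $\operatorname{Re}h(i\omega)\ge0$ for all $\omega$, and *strictly passive* if the inequality is strict. A *Bernstein function* [21] has the form
$$a+bs+\int_{(0,\infty)}(1-e^{-s\tau})\,\mu(d\tau),$$
where $a,b\ge0$ and $\mu$ is a nonnegative measure that integrates $\min(1,\tau)$.

We use three classical results.

- *Barbalat's lemma:* an integrable, uniformly continuous function on $[0,\infty)$ tends to zero.
- *Kirszbraun's theorem:* a Lipschitz map from a subset of $\mathbb R^n$ to $\mathbb R^n$ extends to $\mathbb R^n$ with the same constant.
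- *Schauder's theorem:* a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact.

## III. Problem Formulation

### A. Learning model

Let $h(s)=C(sI-A)^{-1}B$ be a real scalar transfer function with $A$ Hurwitz. Following [10], a learner with $n$ strategies responds to a payoff signal $p(t)\in\mathbb R^n$ by
$$\dot r_l=p_l,\qquad \dot\xi_l=A\xi_l+Bp_l,\qquad z_l=r_l+C\xi_l,\qquad x=\sigma(z). \tag{2}$$
The transfer function from $p_l$ to the score $z_l$ is $g(s)=1/s+h(s)$. The standard replicator dynamics correspond to $h=0$ and play $\sigma(r)$. We set $\gamma(t)=1+Ce^{At}B$ and $\gamma_0=\gamma(0)$.

### B. Games and regret

A *game* is a Lipschitz map $F:\Delta_n\to\mathbb R^n$, and it closes the loop through $p=F(x)$. It is a *matrix game* if $F(x)=Wx$. It is *contractive* if
$$\langle x-y,F(x)-F(y)\rangle\le0\qquad\text{for all }x,y\in\Delta_n,$$
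and *strictly contractive* if equality holds only for $x=y$. A point $x^*$ is a *Nash equilibrium* if $\langle y-x^*,F(x^*)\rangle\le0$ for all $y\in\Delta_n$. A strictly contractive game has exactly one Nash equilibrium [3].

For a bounded continuous payoff signal, the regret is
$$\operatorname{Reg}(T)=\max_l\int_0^Tp_l\,dt-\int_0^T\langle x,p\rangle\,dt.$$

### C. Problem statement

*Problem:* Find all filters $h$ such that, for every $n$,

(i) every solution of (2) in every strictly contractive game satisfies $x(t)\to x^*$;

(ii) the same holds in every strictly contractive matrix game;

(iii) $\limsup_{T\to\infty}\operatorname{Reg}(T)/T\le0$ for every bounded continuous payoff signal.

## IV. Multipliers and Certificates

### A. Multiplier conditions

**Definition 1.** A *multiplier* for $g$ consists of

- a number $b>0$,
- a finite nonnegative measure $\mu$ on $\mathbb R\setminus\{0\}$ with $\int\tau^2\,d\mu<\infty$,
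- a real even function $\nu$ with $\int(1+|\tau|)|\nu(\tau)|\,d\tau<\infty$,

such that the functions
$$M(\omega)=ib\omega+\int(1-e^{-i\omega\tau})\,\mu(d\tau),\qquad N(\omega)=1+\int(1-\cos\omega\tau)\,\nu(\tau)\,d\tau$$
satisfy
$$M(\omega)\,g(i\omega)=N(\omega),\qquad\omega\ne0. \tag{3}$$

Thus $M$ is a possibly noncausal O'Shea–Zames–Falb multiplier with a Popov term. It acts on the softmax, while $N$ acts on the game. We consider three conditions, each of which implies the next.

- **(C1)** There is a multiplier with $\nu=0$.
- **(C2)** There is a multiplier with $\nu\ge0$.
- **(C3)** There is a multiplier with $\inf_\omega N(\omega)>0$.

To express (3) in the time domain, let $\bar\mu(u)=\mu((u,\infty))$ for $u>0$ and $\bar\mu(u)=-\mu((-\infty,u))$ for $u<0$. Define the signed measures
$$m=b\delta_0+\bar\mu(u)\,du,\qquad \kappa=\gamma_0\delta_0+\gamma'(u)1_{u>0}\,du,\qquad q=\Big(1+\!\int\!\nu\Big)\delta_0-\nu(u)\,du.$$
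They are finite and have finite first absolute moments. Their transforms are $M(\omega)/(i\omega)$, $i\omega g(i\omega)$ and $N(\omega)$. Hence (3) says that $m*\kappa=q$, and all three measures then have total mass one. For Lipschitz $f$,
$$(m*\dot f)(t)=b\dot f(t)+\int\big(f(t)-f(t-\tau)\big)\,\mu(d\tau). \tag{4}$$

A multiplier yields the following dissipation inequality. For $t<0$ we set $p(t)=0$, $z(t)=z(0)$ and $x(t)=x(0)$.

**Lemma 1.** *Suppose that $g$ has a multiplier. Consider any solution of (2) with bounded continuous $p$, and let*
$$E(t)=\int\|x(t)-x(t-\tau)\|^2\mu(d\tau).$$
*Then there is $c$ such that, for all $y\in\Delta_n$ and $T\ge0$,*
$$\big[\Phi(z(T))-\langle y,z(T)\rangle\big]+\frac12\int_0^TE\,dt+\int_0^T\big(\langle y,p\rangle-\langle x,q*p\rangle\big)\,dt\le c. \tag{5}$$

### B. Certificates of failure

**Definition 2.** A *certificate* consists of a frequency $\Omega>0$ and real trigonometric polynomials
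$$P(\theta)=\sum_{0<|k|\le K}P_ke^{ik\theta},\qquad Z(\theta)=\sum_{0<|k|\le K}g(ik\Omega)P_ke^{ik\theta}$$
such that $Z(\theta)<Z(0)$ for all $\theta\notin2\pi\mathbb Z$. It is of

- *type 1* if $P(0)<0$;
- *type 2* if $P(\theta)+P(-\theta)-2P(0)\ge c(1-\cos\theta)$ for some $c>0$ and all $\theta$;
- *type 3* if $\operatorname{Re}P_k<0$ for all $0<|k|\le K$.

One should picture the strategies on a circle, with the payoff $P$ and the score $Z$ rotating around it. The learner follows the peak of $Z$. Each type says, in a different sense, that the payoff at this peak is poor.

**Proposition 1.** *Let $j\in\{1,2,3\}$. If (C$j$) fails, then there is a certificate of type $j$.*

**Proposition 2.**

1. *If there is a certificate of type 1, then for some $n$ and every initial state there is a bounded smooth payoff signal with $\liminf_{T\to\infty}\operatorname{Reg}(T)/T>0$.*
2. *If there is a certificate of type 2, then in some strictly contractive game (2) has a periodic solution with nonconstant $x$.*
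3. *If there is a certificate of type 3, then the same occurs in a strictly contractive matrix game whose matrix is circulant and whose equilibrium is uniform.*

**Remark 1.** The separation argument behind Proposition 1 is related to the duality arguments of [17]–[19] and to Courrège's description of operators with a maximum principle [22]. Separation by itself gives only a Lévy–Khintchine exponent. The additional work is to show that (3) forces the finiteness, moment and positivity properties required for convergence.

## V. Main Results

**Theorem 1.** *The following are equivalent.*

(a) *For every $n$ and every strictly contractive game, every solution of (2) satisfies $x(t)\to x^*$.*

(b) *No strictly contractive game gives (2) a periodic solution with nonconstant $x$.*

(c) *Condition (C2) holds.*

*The same equivalence holds with "matrix game" in place of "game" and (C3) in place of (C2).*

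Strict contractivity can be dropped when there is an interior equilibrium. This does not hold for the standard dynamics, so we exclude $h=0$.

**Theorem 2.** *Let $h\ne0$, and let $F$ be a contractive game with a Nash equilibrium in the relative interior of $\Delta_n$. Suppose that (C2) holds, or that (C3) holds and $F$ is a matrix game. Then, along every solution of (2), the distance from $x(t)$ to the set of Nash equilibria tends to zero.*

The last result shows that a filter either never earns less than the standard dynamics or can be made to suffer linear regret.

**Theorem 3.** *The following are equivalent.*

(a) *For every $n$ and every bounded continuous $p$, the solution of (2) from the zero state satisfies $\limsup_{T\to\infty}\operatorname{Reg}(T)/T\le0$.*

(b) *For every $n$, every bounded continuous $p$ and every initial state with $\xi(0)=0$,*
$$\int_0^T\langle x,p\rangle\,dt\ge\int_0^T\langle\sigma(r),p\rangle\,dt\qquad\text{for all }T\ge0.$$

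(c) *Condition (C1) holds.*

(d) *$1/g$ is a Bernstein function.*

*In this case $\operatorname{Reg}(T)\le\log n$ from the zero state.*

**Remark 2.** Kernels satisfying (d) are completely positive in the sense of Clément and Nohel [23], who studied them in the theory of Volterra equations.

**Remark 3.** The sufficiency proof for Theorem 1 uses only three facts: $\Phi$ is convex, its gradient is Lipschitz with values in the strategy set, and $\Phi(z)-\langle y,z\rangle$ is bounded below uniformly over strategies $y$. It therefore applies to follow-the-regularized-leader dynamics with any continuous strongly convex regularizer on a compact convex set, including the multi-player case.

## VI. Discussion

### A. Comparison with existing literature

Table I compares our results with those of [10]–[12].

| Property | Previous result | This paper |
|---|---|---|
| Convergence in all strictly contractive matrix games | Passivity is necessary; it is sufficient for symmetric matrices | Equivalent to (C3); passivity is not sufficient |
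| Convergence in all strictly contractive games | Local convergence under strict passivity | Equivalent to (C2) |
| Dominance over the standard dynamics | Local for passive filters; global for the first order anticipatory filter | Global exactly when $1/g$ is a Bernstein function |

*Table I. Conditions on the filter in (2).*

The counterexample in [7] uses a game with internal dynamics, and the one in [11] uses a linear instability. In the example below the game is static and its equilibrium is locally asymptotically stable.

### B. Applications of main results

**Corollary 1.** *The filter*
$$h(s)=\frac{2s+1}{s^2+s+36}$$
*is strictly passive, yet (2) has a periodic solution with nonconstant $x$ in some strictly contractive matrix game. The same is true of all second order filters with sufficiently close coefficients.*

*Proof.* We have
$$\operatorname{Re}h(i\omega)=\frac{36+\omega^2}{(36-\omega^2)^2+\omega^2}>0.$$
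Take $\Omega=3$ and
$$Z(\theta)=10\cos\theta-6\sin\theta-\cos2\theta+3\sin2\theta.$$
Then $Z(0)-Z(\theta)=(1-\cos\theta)(8-2\cos\theta+6\sin\theta)$. This is positive for $\theta\notin2\pi\mathbb Z$, because $8>\sqrt{40}$. Moreover,
$$Z_1=5+3i,\qquad Z_2=-\tfrac12(1+3i),\qquad \frac1{g(3i)}=\tfrac3{13}(15+29i),\qquad\frac1{g(6i)}=\tfrac3{37}(6+i).$$
With $P_k=Z_k/g(3ik)$ we obtain $\operatorname{Re}P_1=-36/13$ and $\operatorname{Re}P_2=-9/74$. This is a certificate of type 3, so Proposition 2 applies. All the strict inequalities persist under small changes of the coefficients. ∎

For positive examples, call
$$L(s)=1+\sum_ka_k\frac{s}{s+\lambda_k},\qquad a_k\ge0,\quad\lambda_k>0,$$
a *lead stage*, the sum being finite.

**Proposition 3.** *If $L_1$ and $L_2$ are lead stages, then $g(s)=L_1(s)/s$ satisfies (C1), and $g(s)=L_1(s)L_2(s)/s$ satisfies (C2).*

The first case covers every $h(s)=\sum_ka_k/(s+\lambda_k)$ with $a_k\ge0$. It includes every passive first order filter, so the order in Corollary 1 is the smallest possible. The second case separates convergence from regret.

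**Corollary 2.** *Let $\alpha\ge1$ and*
$$g(s)=\frac1s\Big(\frac{1+\alpha s}{1+s}\Big)^2.$$
*Then (2) converges globally in every strictly contractive game. It has no regret if and only if $\alpha\le3$.*

*Proof.* Convergence follows from Proposition 3 and Theorem 1. Condition (C1) requires $\hat m(\omega)=1/(i\omega g(i\omega))$. With $a=1/\alpha$, this gives
$$m=a^2\delta_0+a^2(1-a)\big(2+(1-a)u\big)e^{-au}1_{u>0}\,du.$$
The density is the tail of a nonnegative measure exactly when it is nonincreasing, that is, when $1-a\le2a$. The claim follows from Theorem 3. ∎

## VII. Conclusion

We have determined the payoff filters for which higher-order replicator dynamics converge globally in all strictly contractive games, those for which they do so in all such matrix games, and those for which they have no regret. Global convergence lies strictly between no regret and passivity.

The necessity statements let the number of strategies depend on the filter. We have not determined how few strategies suffice, whether the periodic orbits can be made attracting, or whether some filter satisfies (C3) but not (C2).

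## Appendix

We begin with a standard fact.

**Lemma 2.** *If $h$ is passive, then $\gamma_0\ge1$, $\operatorname{Re}g>0$ in the open right half plane, and any zero of $g$ on the imaginary axis is simple.*

*Proof.* Fourier inversion of the even part of the impulse response gives
$$CB=\frac1\pi\int\operatorname{Re}h(i\omega)\,d\omega\ge0.$$
By the maximum principle, $\operatorname{Re}h\ge0$ in the open right half plane, and $\operatorname{Re}(1/s)>0$ there. Near an imaginary zero of order at least two, $\operatorname{Re}g$ would take negative values in that half plane. ∎

### Proof of Lemma 1

From (2) we have $\dot z=\kappa*p+w$ almost everywhere, where $w$ vanishes for $t<0$ and decays exponentially. Hence $z$ is Lipschitz and
$$m*\dot z=q*p+m*w,$$
with $m*w$ integrable.

Put $\phi(t)=\Phi(z(t))$, so that $\dot\phi=\langle x,\dot z\rangle$. By (4) and (1),
$$\langle x,m*\dot z\rangle\ge m*\dot\phi+\tfrac12E. \tag{A.1}$$
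The function $\phi$ is Lipschitz, and $m$ has mass one and a finite first absolute moment. Therefore
$$\int_0^Tm*\dot\phi\,dt=\int\big(\phi(T-u)-\phi(-u)\big)\,m(du)\ge\phi(T)-c.$$
It follows that
$$\int_0^T\langle x,q*p\rangle\,dt\ge\phi(T)+\frac12\int_0^TE\,dt-c.$$
Since $z(T)-\int_0^Tp\,dt$ is bounded, we obtain (5). ∎

### Proof of Proposition 1

If $h=0$, then $(b,\mu,\nu)=(1,0,0)$ is a multiplier and all three conditions hold. Assume that $h\ne0$.

Let $\mathcal S_0$ be the space of real Schwartz functions on $\mathbb R$ with zero integral. For $P\in\mathcal S_0$, let $Z_P$ be the Schwartz function with transform $g(i\omega)\hat P(\omega)$. Define convex cones in $\mathcal S_0$ by
$$\mathcal K_1=\{P(0)\le0\},\qquad\mathcal K_2=\{P(\tau)+P(-\tau)\ge2P(0)\ \ \forall\tau\},\qquad\mathcal K_3=\{\operatorname{Re}\hat P\le0\}.$$
Fourier inversion gives $\mathcal K_3\subset\mathcal K_2$, and letting $\tau\to\infty$ gives $\mathcal K_2\subset\mathcal K_1$. Each cone is invariant under the addition of odd functions.

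For real even $V$, the function $P$ with $\hat P=-i\omega V$ is odd, and
$$Z_P'(0)=\frac1{2\pi}\int\omega^2\operatorname{Re}h(i\omega)\,V(\omega)\,d\omega.$$
Since $h\neq0$, the function $\operatorname{Re}h(i\omega)$ is not identically zero. We may therefore fix an odd $P^o\in\mathcal S_0$ with $Z_{P^o}'(0)=1$.

Call $Z$ *peaked* if $Z'(0)=0$ and $Z(0)-Z(\tau)\ge c\min(\tau^2,1)$ for some $c>0$ and all $\tau$. Step 1 produces a certificate of type $j$ when some $P\in\mathcal K_j$ has $Z_P$ peaked. Steps 2–6 prove (C$j$) when there is no such $P$.

*Step 1: Construction of a certificate.* Let $P\in\mathcal K_j$ have $Z_P$ peaked. Put $P^e(t)=(t^2-1)e^{-t^2/2}$, whose transform is $-\sqrt{2\pi}\,\omega^2e^{-\omega^2/2}$. Add to $P$ a small positive multiple of $P^e-Z_{P^e}'(0)P^o$. Then $Z_P$ remains peaked, and $P$ satisfies a strict form of the condition that defines $\mathcal K_j$:

- for $j=1$, $P(0)<0$;
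- for $j=2$, $P(\tau)+P(-\tau)-2P(0)\ge c\min(\tau^2,1)$;
- for $j=3$, $\operatorname{Re}\hat P(\omega)<0$ for all $\omega\ne0$.

For $T>0$, put $\Omega=2\pi/T$ and
$$f^T(t)=\frac1T\sum_{|k|\le K}\hat f(k\Omega)e^{ik\Omega t}.$$
By Poisson summation, we can choose $K=K(T)$ such that the $C^2$ norm of $f^T-f$ on $[-T/2,T/2]$ tends to zero as $T\to\infty$, for each of $f=P,\ Z_P,\ P^o,\ Z_{P^o}$.

Choose $\varepsilon_T\to0$ such that $Z_P^T-\varepsilon_TZ_{P^o}^T$ has zero derivative at zero. For large $T$, this function is peaked on $[-T/2,T/2]$.

The polynomial $P^T-\varepsilon_T(P^o)^T$ has zero mean and the same even part as $P^T$. For $j=1,2$ it inherits the strict inequality on $[-T/2,T/2]$ by $C^2$ closeness. For $j=3$ its nonconstant Fourier coefficients have real parts $\operatorname{Re}\hat P(k\Omega)/T<0$. Setting $\theta=\Omega t$ and removing the mean of the score polynomial gives a certificate of type $j$.

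*Step 2: Separation.* Suppose from now on that no $P\in\mathcal K_j$ has $Z_P$ peaked. For $P\in\mathcal S_0$ and $Z=Z_P$, put
$$u_P(\tau)=(1+\tau^{-2})\Big(Z(0)-Z(-\tau)-\frac{\tau Z'(0)}{1+\tau^2}\Big).$$
This function extends continuously to $[-\infty,\infty]$, with value $-Z''(0)/2$ at zero and $Z(0)$ at $\pm\infty$. If $Z'(0)=0$ and $u_P$ is strictly positive on $[-\infty,\infty]$, then $Z$ is peaked.

The convex cone $\{u_P:P\in\mathcal K_j,\ Z_P'(0)=0\}$ thus misses the open cone of strictly positive functions in $C([-\infty,\infty])$. By the Hahn–Banach and Riesz theorems, there is a nonzero finite nonnegative measure $\Lambda$ with $\int u_P\,d\Lambda\le0$ on the former cone.

Apply this to $P-Z_P'(0)P^o$, and put $a=-\int u_{P^o}\,d\Lambda$. We obtain
$$\int u_P\,d\Lambda+aZ_P'(0)\le0,\qquad P\in\mathcal K_j.$$
Let $\lambda_0=\Lambda(\{0\})$ and $\lambda_\infty=\Lambda(\{\pm\infty\})$, and let $\mu=(1+\tau^{-2})\Lambda$ on $\mathbb R\setminus\{0\}$. Define
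$$M(\omega)=ia\omega+\frac{\lambda_0\omega^2}2+\lambda_\infty+\int\Big(1-e^{-i\omega\tau}-\frac{i\omega\tau}{1+\tau^2}\Big)\mu(d\tau),$$
and $N(\omega)=M(\omega)g(i\omega)$ for $\omega\ne0$. The function $M$ is continuous and is $O(1+\omega^2)$. Fourier inversion and Fubini's theorem give
$$\int N\hat P\,d\omega\le0,\qquad P\in\mathcal K_j. \tag{A.2}$$

Take $\hat P$ smooth and compactly supported away from zero, and note that $N(-\omega)=\overline{N(\omega)}$. Odd imaginary $\hat P$, of either sign, show that $N$ is real. Even nonpositive $\hat P$ then show that $N\ge0$.

*Step 3: Two estimates.* Write $R=\operatorname{Re}M\ge0$ and $\rho(\omega)=\operatorname{Im}M(\omega)/\omega$. Since $\Lambda\ne0$, the zeros of $R$ form a discrete set. Away from them,
$$\operatorname{Re}h(i\omega)=\operatorname{Re}g(i\omega)=NR/|M|^2\ge0.$$
So $h$ is passive and Lemma 2 applies.

The identity $2\sin v-\sin2v=2\sin v\,(1-\cos v)$ gives
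$$|\rho(2\omega)-\rho(\omega)|\le R(\omega)/\omega,\qquad\omega>0. \tag{A.3}$$

Wherever $\omega>0$ and $\operatorname{Im}g(i\omega)<0$, the relation $M=N/g$ gives $\rho\ge0$ and
$$R=\omega\rho\,\frac{\operatorname{Re}g}{|\operatorname{Im}g|}.$$
As $\omega\downarrow0$, we have $\operatorname{Im}g\sim-1/\omega$ and $\operatorname{Re}g=O(1)$. As $\omega\to\infty$, we have $\operatorname{Im}g\sim-\gamma_0/\omega$ and $\operatorname{Re}g=O(\omega^{-2})$. Hence
$$R\le c\,\omega^2\rho\quad\text{for small }\omega>0,\qquad R\le c\,\rho\quad\text{for large }\omega. \tag{A.4}$$

*Step 4: Finiteness of the multiplier.* For small $\omega$, (A.3) and (A.4) give $\rho(\omega)\le\rho(2\omega)/(1-c\omega)$. We iterate until the argument reaches a fixed compact interval in $(0,\infty)$. The product of the factors stays bounded, since the arguments form a geometric sequence. Thus $\rho$ is bounded near zero, and $R=O(\omega^2)$.

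It follows that $\lambda_\infty=0$. By Fatou's lemma, $S=\lambda_0+\int\tau^2d\mu$ is finite, and it is positive because $\Lambda\neq0$. Consequently, for some real $\rho_0$,
$$M(\omega)=i\rho_0\omega+\tfrac12S\omega^2+o(\omega^2).$$
The first bound in (A.4) forces $\rho_0>0$. Since $N(\omega)\to\rho_0$ as $\omega\to0$, we may rescale $\Lambda$ so that $N(0)=1$.

For large $\omega$, (A.3) and (A.4) give $\rho(2\omega)\le(1+c/\omega)\rho(\omega)$. Iterating shows that $\rho$, and hence $R$, is bounded. Now
$$\frac1L\int_0^LR\,d\omega=\frac{\lambda_0L^2}6+\int\Big(1-\frac{\sin L\tau}{L\tau}\Big)\mu(d\tau).$$
Letting $L\to\infty$ shows that $\lambda_0=0$ and that $\mu$ is finite. The averages then tend to the total mass of $\mu$, which is positive.

Thus $M$ has the form in Definition 1 for some real $b$, and $\rho(\omega)\to b$ as $\omega\to\infty$. The second bound in (A.4) forces $b>0$.

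With $m$ and $\kappa$ as in Section IV, $N$ is the transform of $m*\kappa$. This measure has the form $b\gamma_0\delta_0-\nu(\tau)\,d\tau$, where $\nu$ is real and $\int(1+|\tau|)|\nu|\,d\tau<\infty$. Since $N$ is real, $\nu$ is even. Since $N(0)=1$, we have $b\gamma_0=1+\int\nu$. Hence $(b,\mu,\nu)$ is a multiplier.

*Step 5: Condition (C3).* If $R(\omega)=0$, then $e^{-i\omega\tau}=1$ for $\mu$-almost every $\tau$, and so $M(\omega)=ib\omega$. Therefore $M(\omega)\ne0$ for all $\omega\ne0$.

Suppose that $N(\omega_0)=0$. Then $\omega_0\ne0$ and $g(i\omega_0)=0$. As $N$ is nonnegative and differentiable,
$$0=N'(\omega_0)=iM(\omega_0)g'(i\omega_0).$$
So the zero of $g$ is not simple, contrary to Lemma 2. Hence $N>0$ everywhere. Since $N\to b\gamma_0>0$ at infinity, (C3) holds.

*Step 6: Conditions (C2) and (C1).* Inequality (A.2) now reads
$$P(0)+\int\big(P(0)-P(\tau)\big)\nu(\tau)\,d\tau\le0,\qquad P\in\mathcal K_j.$$
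Let $j=2$. Take a nonzero even function $f\ge0$ in $C_c^\infty(\mathbb R\setminus\{0\})$. For $\varepsilon>0$, put
$$P(t)=f(t)-\varepsilon e^{-t^2/L^2},$$
with $L$ chosen so that $\int P=0$. Then $P\in\mathcal K_2$, and letting $\varepsilon\to0$ gives $\int f\nu\ge0$. Hence $\nu\ge0$ almost everywhere.

Let $j=1$. The linear functional in (A.2) is nonpositive on the half-space $\{P(0)\le0\}$ of $\mathcal S_0$. It is therefore a multiple of $P(0)=\frac1{2\pi}\int\hat P$. Hence $N$ is constant, and $\nu=0$ almost everywhere. ∎

### Proof of Proposition 2

Index the strategies by $l\in\mathbb Z/n\mathbb Z$, and put $\theta_l=2\pi l/n$. For a real continuous $2\pi$-periodic function $U$, define
$$X[U](\theta)=\frac{e^{U(\theta)}}{\frac1n\sum_le^{U(\theta-\theta_l)}}.$$
If $z_l(t)=U(\Omega t-\theta_l)$, then $x_l(t)=X[U](\Omega t-\theta_l)/n$.

For $\beta>0$, let $D^\beta$ be $e^{\beta Z}$ divided by its mean. Since $Z$ has a unique maximum at zero, each Fourier coefficient $D^\beta_k$ tends to $1$ as $\beta\to\infty$.

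We also use the following fact about the linear part of (2). A continuous $(2\pi/\Omega)$-periodic input $p_l$ with zero mean admits a periodic response. For $k\ne0$, the $k$th Fourier coefficient of $z_l$ is $g(ik\Omega)$ times that of $p_l$. The mean of $z_l$ can be assigned through $r_l(0)$.

*Types 1 and 2.* Write $\theta=\Omega t$, and take
$$p_l=\beta P(\theta-\theta_l),\qquad z_l=\beta Z(\theta-\theta_l).$$
These signals come from a periodic solution of (2). Put $Y_k(\theta)=\sum_lx_le^{-ik\theta_l}$.

Riemann sums of smooth periodic functions converge uniformly under translation. Applying this to the functions and their derivatives gives $Y_k\to D^\beta_{-k}e^{-ik\theta}$ in $C^1$ as $n\to\infty$. Given $\varepsilon>0$, we may therefore choose $\beta$, and then $n$, such that
$$\|Y_k-e^{-ik\theta}\|_{C^1}\le\varepsilon,\qquad|k|\le K.$$
The constants in the $O(\cdot)$ terms below depend only on $P$.

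For type 1 and small $\varepsilon$,
$$\langle x,p\rangle=\beta\sum_kP_ke^{ik\theta}Y_k(\theta)=\beta\big(P(0)+O(\varepsilon)\big)\le-c<0.$$
Each $\int_0^Tp_l\,dt$ is bounded, so the regret grows linearly. From any other initial state, modify $p$ smoothly on $(0,1)$ so that $r(1)$ agrees with the periodic solution. The difference in $\xi$ decays exponentially, so the same conclusion holds.

For type 2, let $\Delta x$ and $\Delta p$ be the differences between the values at phases $\theta$ and $\theta'$. Let $d$ be the distance between these phases on the circle. Then
$$\begin{aligned}\langle\Delta x,\Delta p\rangle&=\beta\sum_kP_k\big(e^{ik\theta}-e^{ik\theta'}\big)\big(Y_k(\theta)-Y_k(\theta')\big)\\&=\beta\big(2P(0)-P(d)-P(-d)+O(\varepsilon d^2)\big).\end{aligned}$$
For small $\varepsilon$, this is at most $-cd^2$. In particular, $x$ is nonconstant. Since $x$ and $p$ are Lipschitz in the phase, there is $\eta\in(0,\frac12)$ with
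$$\langle\Delta x,\Delta p\rangle\le-\eta\big(\|\Delta x\|^2+\|\Delta p\|^2\big).$$

We extend these data to a game by the method of Minty [24]. The last inequality gives
$$\Big\|\Delta p+\frac{\Delta x}{2\eta}\Big\|^2\le\Big(\frac1{4\eta^2}-1\Big)\|\Delta x\|^2.$$
So the map $x\mapsto p+x/(2\eta)$ is well defined on the orbit, and has Lipschitz constant less than $1/(2\eta)$. By Kirszbraun's theorem, it extends to a map $G$ on $\mathbb R^n$ with the same constant. The game $F(x)=G(x)-x/(2\eta)$ is Lipschitz and strictly contractive, and it satisfies $F(x(t))=p(t)$.

*Type 3.* Here the game must be linear, so we correct the score profile by a fixed point argument.

Let $(f_k)_{k\in\mathbb Z}$ be $n$-periodic, with $f_0=0$ and $f_{-k}=\overline{f_k}$. The matrix
$$W_{ll'}=\sum_{k=0}^{n-1}f_ke^{-ik(\theta_l-\theta_{l'})}$$
is real and circulant. It has the orthogonal eigenvectors $(e^{-ik\theta_l})_l$, with eigenvalues $nf_k$. If $\operatorname{Re}f_k<0$ for all $k\notin n\mathbb Z$, then it defines a strictly contractive game whose equilibrium is uniform.

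Let $z_l=U(\Omega t-\theta_l)$ and $X=X[U]$. The $k$th Fourier coefficient of $(Wx)_l$ is $f_kX_ke^{-ik\theta_l}$. We therefore obtain a periodic closed-loop solution if
$$U_k=g(ik\Omega)f_kX_k,\qquad k\ne0. \tag{A.5}$$

We make three choices.

1. Choose $\eta\in(0,\frac14)$ such that $\operatorname{Re}(P_k/\zeta)<0$ whenever $|\zeta-1|\le2\eta$ and $0<|k|\le K$.
2. Fix $\beta$ with $|D^\beta_k-1|\le\eta$ for $|k|\le K$.
3. Choose $\delta>0$ and $n_0>2K+1$ such that $|X[\beta Z+u]-D^\beta|\le\eta D^\beta$ pointwise whenever $n\ge n_0$ and $\|u\|_\infty\le\delta$.

The third choice is possible because $X[\beta Z]\to D^\beta$ uniformly as $n\to\infty$, and $u$ changes $X$ by a factor between $e^{-2\delta}$ and $e^{2\delta}$.

For such $n$ and $u$, let $X=X[\beta Z+u]$. Since $D^\beta$ has mean one, $|X_k-1|\le2\eta$ for $|k|\le K$. Define
$$f_k=\beta P_k/X_k,\qquad0<|k|\le K,$$
and put $f_k=-\varepsilon$, with $\varepsilon>0$, on the other nonzero residues modulo $n$. The resulting game is strictly contractive. Set
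$$\Psi(u)(\theta)=\sum_{|k|>K}g(ik\Omega)f_kX_ke^{ik\theta}.$$

There are constants $c_1,c_2,c_3$, independent of $n$, $\varepsilon$ and $u$, such that
$$\sum_k|X_k|^2\le c_1^2,\qquad|f_k|\le c_2\quad(0<|k|\le K),\qquad|g(ik\Omega)|\le c_3/|k|\quad(k\ne0).$$
An index with $|k|>K$ that is congruent to one of $\pm1,\dots,\pm K$ satisfies $|k|\ge n-K$. By the Cauchy–Schwarz inequality,
$$\|\Psi(u)\|_\infty\le c_1c_3\Big(\varepsilon^2\sum_{|k|>K}k^{-2}+c_2^2\sum_{|k|\ge n-K}k^{-2}\Big)^{1/2}.$$
Fix $\varepsilon$ small and $n$ large so that the right side is at most $\delta$.

Then $\Psi$ maps the ball $\|u\|_\infty\le\delta$ of real continuous periodic functions into itself. It is continuous by the same estimate, since $X$ and the finitely many distinct $f_k$ depend continuously on $u$. Its image is bounded in $H^1$, because
$$\sum_kk^2|\Psi(u)_k|^2\le c_1^2c_3^2\max(c_2,\varepsilon)^2.$$
The image is therefore relatively compact in the uniform norm, and Schauder's theorem gives a fixed point $u$.

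This fixed point has no Fourier modes with $|k|\le K$. Hence $U=\beta Z+u$ satisfies (A.5) for $0<|k|\le K$ by the definition of $f_k$, and for $|k|>K$ by the fixed point equation. Finally, $X_1\ne0$, so $x$ is nonconstant. ∎

### Proof of Theorem 1

In both versions, (a) implies (b) directly, and (b) implies (c) by Propositions 1 and 2. It remains to show that (c) implies (a).

Let $F$ be contractive, with an equilibrium $x^*$. The signal $p=F(x)$ is bounded, so $z$ and $x$ are Lipschitz. Let $J(T)$ be the last integral in (5), with $y=x^*$. The other two terms of (5) are nonnegative, so $J(T)\le c$. We now bound $J(T)$ from below.

*General games under (C2).* Since $\nu$ is even,
$$\int_0^T\langle x,q*p-p\rangle\,dt=\int_0^\infty\nu(\tau)I(\tau)\,d\tau,$$
where
$$I(\tau)=\int_0^T\langle x(t),2p(t)-p(t-\tau)-p(t+\tau)\rangle\,dt.$$
Shift time by $\tau$ in the term $\langle x(t),p(t)-p(t-\tau)\rangle$. Contractivity then gives
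$$I(\tau)\le\int_0^T\langle x(t+\tau)-x(t),\,p(t+\tau)-p(t)\rangle\,dt+c\tau\le c\tau,$$
uniformly in $T$. As $\nu\ge0$ has a finite first moment,
$$J(T)\ge\int_0^T\langle x^*-x,F(x)\rangle\,dt-c. \tag{A.6}$$
The integrand equals
$$\langle x^*-x,F(x)-F(x^*)\rangle+\langle x^*-x,F(x^*)\rangle,$$
so it is nonnegative. In a strictly contractive game it vanishes only at $x^*$. Barbalat's lemma and the compactness of $\Delta_n$ then give $x(t)\to x^*$.

*Matrix games under (C3).* Choose $\eta\ge0$ such that $\langle v,Wv\rangle\le-\eta\|v\|^2$ whenever $\sum_lv_l=0$. We take $\eta>0$ if the game is strictly contractive. Put
$$p^*=Wx^*,\qquad v=(x-x^*)1_{[0,T]}.$$
The function $p-p^*-Wv$ is bounded uniformly in $T$, and it vanishes on $[0,T]$. Since $q$ has mass one and a finite first absolute moment,
$$J(T)=-\int\langle v,p^*\rangle\,dt-\int\langle v,q*Wv\rangle\,dt+O(1).$$
We have $\langle v,p^*\rangle\le0$ because $x^*$ is an equilibrium. The entries of $\hat v$ sum to zero, so Plancherel's theorem gives
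$$\int\langle v,q*Wv\rangle\,dt=\frac1{2\pi}\int N\,\operatorname{Re}\big(\hat v^*W\hat v\big)\,d\omega\le-\eta\,(\inf N)\int\|v\|^2dt.$$
Therefore
$$J(T)\ge\eta\,(\inf N)\int_0^T\|x-x^*\|^2dt-c. \tag{A.7}$$
When $\eta>0$, Barbalat's lemma gives $x(t)\to x^*$. ∎

### Proof of Theorem 2

Let $x^*$ be an interior equilibrium. By (A.6) or (A.7), $J(T)$ is bounded below. Hence (5) shows that $E$ is integrable and that $\Phi(z)-\langle x^*,z\rangle$ is bounded. The latter is at least
$$(\min_lx_l^*)\,(\max_lz_l-\min_lz_l).$$
So all differences $z_l-z_{l'}$ are bounded. Since $\xi$ is bounded, so are all differences $r_l-r_{l'}$. Also, $E$ is uniformly continuous, and so $E(t)\to0$.

Let $t_k\to\infty$ and $x(t_k)\to\bar x$. Along a subsequence, $x(t_k+\cdot)$ converges locally uniformly to a continuous function $x^\infty$ on $\mathbb R$. By dominated convergence, every point in the support of $\mu$ is a period of $x^\infty$.

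Suppose that $\mu$ were concentrated on a lattice $a\mathbb Z$, or were zero. Then $\operatorname{Re}M$ would vanish at infinitely many frequencies. By (3) and $N>0$, so would the rational function $\operatorname{Re}h(i\omega)$. This would force $h=0$, which is excluded.

The closed group of periods of $x^\infty$ is therefore $\mathbb R$, and $x^\infty\equiv\bar x$. For every $L>0$ we now have
$$r(t_k+L)-r(t_k)\to LF(\bar x).$$
Since the differences $r_l-r_{l'}$ are bounded, all entries of $F(\bar x)$ are equal. Thus every limit point of $x(t)$ is a Nash equilibrium. ∎

### Proof of Theorem 3

*(a) implies (c).* This follows from Propositions 1 and 2.

*(c) implies (d).* We have $Mg=1$. So $g$ has no imaginary zeros, and $h$ is passive. By Lemma 2, the rational function $1/(sg(s))$ is proper and has all its poles in the open left half plane. It is therefore the Laplace transform of a finite measure on $[0,\infty)$.

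By uniqueness of Fourier transforms, this measure is $m$. Hence $\mu$ is concentrated on $(0,\infty)$, and
$$\frac1{g(s)}=bs+\int_{(0,\infty)}(1-e^{-s\tau})\,\mu(d\tau). \tag{A.8}$$

*(d) implies (c).* Since $1/g$ vanishes at zero, it has the form (A.8). Its real part is nonnegative on the imaginary axis, so $h$ is passive.

By Lemma 2, $1/g(s)=s/\gamma_0+O(1)$ as $s\to+\infty$. Thus $b=1/\gamma_0>0$ and $\mu$ is finite. Since $1/g$ is analytic at zero, $\mu$ has a finite second moment. Hence $(b,\mu,0)$ is a multiplier.

*(c) implies (b).* By (A.8), $m$ is a probability measure on $[0,\infty)$. When $\xi(0)=0$, the function $w$ in the proof of Lemma 1 vanishes. Hence $m*\dot z=p$ and $m*z=r$. Inequality (A.1) and Jensen's inequality give
$$\int_0^T\langle x,p\rangle\,dt\ge(m*\phi)(T)-\phi(0)\ge\Phi(r(T))-\Phi(r(0))=\int_0^T\langle\sigma(r),p\rangle\,dt.$$

*(b) implies (a).* From the zero state,
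$$\int_0^T\langle\sigma(r),p\rangle\,dt=\Phi(r(T))-\log n\ge\max_lr_l(T)-\log n.$$
So $\operatorname{Reg}(T)\le\log n$. ∎

### Proof of Proposition 3

Put
$$\ell_\lambda(s)=\frac s{s+\lambda}=\int_0^\infty(1-e^{-s\tau})\lambda e^{-\lambda\tau}\,d\tau.$$
A nonconstant lead stage $L_1$ has positive imaginary part in the upper half plane. It also has positive derivative on the real line away from its poles, and it is at least one on $[0,\infty)$. Its zeros are therefore simple and negative, and the residues of $1/L_1$ are positive. Consequently,
$$\frac s{L_1(s)}=b_1s+\sum_k\alpha_k\ell_{\lambda_k'}(s),\qquad b_1>0,\quad\alpha_k\ge0,\quad\lambda_k'>0.$$
The same holds trivially if $L_1=1$. This proves the first claim.

For the second claim, put $s=i\omega$ and
$$M=\frac{s}{L_1(s)}\,L_2(-s),\qquad N=L_2(s)L_2(-s).$$
Then (3) holds. We expand these products using
$$s\,\ell_\lambda(-s)=s+\lambda\,\ell_\lambda(-s),\qquad\ell_\lambda(s)\,\ell_{\lambda'}(-s)=\frac{\lambda\,\ell_\lambda(s)+\lambda'\ell_{\lambda'}(-s)}{\lambda+\lambda'}.$$
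This is a rational case of the Wiener–Hopf factorization in [25].

The expansion shows that $M$ is a positive multiple of $s$ plus a nonnegative combination of terms $\ell_\lambda(\pm s)$. It also shows that $N-1$ is such a combination, and $N$ is even in $s$. Hence $M$ and $N$ have the forms in Definition 1, with $\nu\ge0$. ∎
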